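\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Certified random numbers for Monte Carlo simulations:\\
Janus-scale spin-glass dynamics with a proven error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Janus computer made it possible to follow one spin-glass sample for
$10^{11}$ Heat-Bath sweeps. Its agreement with the intended dynamics, like that
of its successors, rests on empirical tests of a random number generator. We
remove this assumption at constant cost. For $N$ spins and polynomially many
sweeps $t$, we simulate the off-equilibrium dynamics in $O(Nt/w)$ operations on
$w$-bit words, from $O(N)$ random bits in all, with an unconditional error bound
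at every temperature. The number of random bits is optimal up to a constant
factor. The generator reads shifted windows of a fixed table and combines them
through a linear code. It serves any computation of bounded memory and
polynomial length, at $O(1)$ operations per output word. The constants are
usable: for a $160^3$ lattice, $10^{12}$ sweeps and temperatures up to and
including the critical one, 80~MiB of tables and fewer than 80 one-bit XORs per
spin update reproduce all correlation functions of order up to 100 within
$3\times10^{-10}$. The results are analytical, and no timings are reported.
\end{abstract}

\section{Overview}
\label{sec:intro}

Spin glasses age on every time scale that can be observed, and much of what is
known about this process comes from very long simulations. The Janus
computer~\cite{janus} set the standard for them. Each of its processors updates
800 to 1024 spins of one sample per clock cycle, or about one spin in 16~ps.
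This was enough to follow an $80^3$ lattice for $10^{11}$ sweeps. Janus~II
\cite{janus2} and later GPU codes \cite{micsa} have extended such studies to
$160^3$ sites.

These simulations consume an enormous amount of randomness. Janus gives each
update a 32-bit Parisi--Rapuano number \cite{pr}, so $10^{12}$ sweeps of $160^3$
spins would take more than $10^{20}$ bits. There is no proof that such a stream
produces the Heat-Bath dynamics. Well-regarded generators have given wrong
results for Ising models \cite{flw,bmm}. Off equilibrium and at low temperature,
there is also no exact solution against which to check.

Work since Janus has concentrated on making the random numbers cheaper. One can
sample only the rare events that allow the energy to increase \cite{fmm}.
Microcanonical simulated annealing \cite{micsa} goes further, and draws $O(N)$
numbers for $N$ spins only when the elapsed time doubles. It changes the
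dynamics, however, and its agreement with Janus~II is a numerical finding that
involves a fitted rescaling of time.

What one would like is a generator that is provably correct and has a cost of
the same order as an ordinary one. Correctness alone is available from complexity
theory, because a simulation remembers only $S=O(N)$ bits about the numbers it
has consumed. Nisan's generator \cite{nisan} supplies $R$ bits to any such
computation from $O(S\log R)$ random bits. The generator of Nisan and Zuckerman
\cite{nz} needs only $O(S)$ when $R$ is polynomial in $S$. Both repeatedly apply
hash functions or randomness extractors to strings of length $\Theta(S)$. Recent
short-seed extractors do this in nearly linear time \cite{dr}, and hashing is
possible with a constant number of gates per bit \cite{ikos}. Multi-spin coding,
though, needs a constant cost per \emph{word}. HashPRG \cite{hashprg} achieves
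that when the state fits in a few words, at the price of a longer seed. We know
of no published generator with $O(S)$ random bits and constant cost per word for
a state as large as a lattice.

In this paper we construct one, and we use it to run the simulation of
Ref.~\cite{janus} with a proven error bound. The whole run takes $O(Nt/w)$
operations on $w$-bit words, the same order as a multi-spin update without any
noise. Only one table, of asymptotically $(\ln2+\gamma)N$ bits for any
$\gamma>0$, has to be read at full speed. The tables can be drawn once and then
shared by all the samples and replicas of a campaign.

The construction has several ancestors. Taking the XOR of randomly shifted rows
of a table is the bounded-storage cipher of Dziembowski and Maurer
\cite{dm}; see also \cite{lu,vadhan}. That cipher needs a number of XORs per
output bit that grows as the error is reduced. Feeding the keys of one table from
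another is the recursion of Ref.~\cite{nz}. Fixing most of the seed once and for
all goes back to Nisan \cite{nisan,nisan2}. Linear codes are a classical tool for
extracting randomness \cite{chor}, and hypercontractivity is a known way to bound
what a small memory reveals about parities \cite{gkkrw}. Our contribution is to
obtain many outputs from the same shifted rows through a code, and to prove a
moment inequality (Lemma~\ref{lem:moment}) that controls this reuse with small
constants.

We should be clear about what is improved. We have not implemented the method,
and we do not claim a shorter time per spin than Janus~II or current GPU codes.
The advance over them is the guarantee. The advance over earlier generators that
have a guarantee is the cost.

Section~\ref{sec:sg} defines the model and the observables, and
Sect.~\ref{sec:mc} casts the Heat-Bath algorithm as a program of bounded memory.
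Section~\ref{sec:arch} describes the generator. Section~\ref{sec:results} states
and proves the results. Section~\ref{sec:perf} evaluates them at the scale of
Janus and Janus~II, and Sect.~\ref{sec:concl} concludes.

\section{Spin glasses}
\label{sec:sg}

We consider the Edwards--Anderson model on a periodic cubic lattice of even size
$L$, with $N=L^3$ spins $\sigma_x=\pm1$ and energy
\begin{equation}
H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y\,,\qquad J_{xy}=\pm1\,.
\end{equation}
A choice of couplings is a \emph{sample}. Throughout, the sample and the initial
configuration are arbitrary but fixed. For random signs the critical temperature
is $T_\mathrm{c}\simeq1.10$ (see \cite{micsa}).

A \emph{correlation function of order $\omega$} is a thermal average
\begin{equation}
\label{eq:corr}
\bigl\langle\sigma_{x_1}(t_1)\cdots\sigma_{x_\omega}(t_\omega)\bigr\rangle\,,
\qquad 0\le t_i\le t\,,
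\end{equation}
where time is counted in sweeps. The energy and the functions $C$, $C_4$ and
$C_{2+2}$ studied in Ref.~\cite{janus} are built from correlation functions of
order two and four, by taking products and averages.

\section{Monte Carlo simulations with bounded memory}
\label{sec:mc}

A sweep updates the two checkerboard sublattices in turn. At temperature
$T=1/\beta$, the Heat-Bath (HB) rule sets $\sigma_x=+1$ with probability
$1/(1+e^{-2\beta\phi_x})$, where $\phi_x=\sum_yJ_{xy}\sigma_y$. If $|\phi_x|=2j$
with $j\in\{1,2,3\}$, the new spin therefore opposes its field with probability
$q_j/2$, where
\begin{equation}
q_j=\frac{2}{1+e^{4\beta j}}\,,\qquad q_0=1\,.
\end{equation}

We need an implementation that uses few fair bits. The one below is lazy binary
comparison \cite{ky} applied to whole words, and we claim no novelty for it; see
\cite{fmm,watanabe} for related methods. A half-sweep is done plane by plane.
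Each plane has $\nu=L^2/2$ active sites, which form a set $M_0$, and is treated
as follows.
\begin{enumerate}
\item For $j=1,2,3$, form $M_j$ by keeping each site of $M_{j-1}$ with
probability $\pi_j=q_j/q_{j-1}$.
\item Draw a fair sign for each site of $M_0$.
\item If $|\phi_x|=2j$ and $x\in M_j$, set $\sigma_x$ to that sign. Otherwise
set $\sigma_x=\operatorname{sign}\phi_x$.
\end{enumerate}
Since $x\in M_j$ with probability $q_j$, this is the HB rule.

Step 1 proceeds in $h$ rounds, using precomputed binary digits of $\pi_j$. In
round $i$, each undecided site reads one bit. If the bit differs from the $i$th
digit of $\pi_j$, the site is decided: it is kept if the digit is 1 and dropped
otherwise. Sites still undecided after $h$ rounds are dropped. A site is thus
kept with probability $\pi_j$ truncated to $h$ digits. We allot exactly $b\nu$
bits to each plane, $\nu$ of them for the signs. If they run out, we take
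$M_1$, $M_2$ and $M_3$ to be empty.

\begin{lemma}
\label{lem:hb}
Take $b=9$, or $b=4$ if $T\le1.16$. When driven by fair bits, the law of the
whole trajectory is within total variation distance
\begin{equation}
\varepsilon_\mathrm{HB}=3Nt\,2^{-h}+4Lt\,e^{-\nu/40}
\end{equation}
of the HB law.
\end{lemma}

\begin{proof}
There are at most $3Nt$ comparisons, and truncation changes the outcome of each
with probability at most $2^{-h}$. It remains to show that each of the $2Lt$
planes exhausts its bits with probability at most $2e^{-\nu/40}$.

Given the past, each bit read decides its comparison with probability $1/2$.
A plane makes $\nu+|M_1|+|M_2|\le3\nu$ comparisons. For $b=9$, exhaustion
requires that at most $3\nu$ of $8\nu$ bits be deciding. By Hoeffding's
inequality this has probability at most $e^{-\nu/4}$.

If $T\le1.16$, then $q_1\le1/16$. The Chernoff bound gives
$\Pr(|M_1|>\nu/8)\le e^{-\nu/40}$, because
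$\frac18\ln2+\frac78\ln\frac{14}{15}>\frac1{40}$. Outside this event there are at
most $5\nu/4$ comparisons. The probability that at most $5\nu/4$ of $3\nu$ bits
are deciding is at most $e^{-\nu/24}$.
\end{proof}

We count Boolean operations, shifts, additions and memory accesses on $w$-bit
words. For step 1 we also use population count and bit deposit (\texttt{popcnt}
and \texttt{pdep} on x86); the generator will need neither. A round with $n_i$
undecided sites reads a contiguous string of $n_i$ bits. Bit deposit then
returns the outcomes of the next round to the undecided positions, so the round
costs $O(1+n_i/w)$. Step 3 is ordinary multi-spin coding. A plane therefore
costs $O(h+L^2/w)$ operations.

We say that a program has \emph{$S$ bits of state} if it reads its random stream
once, in order, and retains at most $S$ bits about the part already read. Its
rules may depend in any way on the position in the stream and on fixed data,
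such as the sample. Its output is a number in $[0,1]$ determined by the final
state.

The HB rule ignores the old value of the spin that it updates. Before a plane is
treated, we thus need only the planes of the active sublattice that are already
done and the planes of the other sublattice that are still to be used. These
are at most $L+2$ planes of $\nu$ bits. We add the bits received so far for the
current plane, and one bit for the running product in Eq.~\eqref{eq:corr}. The
simulation then has
\begin{equation}
\label{eq:S}
S=N/2+L^2+b\nu+1
\end{equation}
bits of state. Its output can be $(1+\prod_i\sigma_{x_i}(t_i))/2$, or the
indicator of any event concerning the last sublattice updated.

\section{The generator: the architecture}
\label{sec:arch}

The basic unit has a table, $K$ reading lanes and an XOR network.

The \emph{table} $X$ consists of $P>K$ tapes $X_0,\dots,X_{P-1}$, each of $D+n$
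independent fair bits. Here $D$ is a power of two and $n$ is a multiple of $w$.
The table is never modified. The network multiplies by a matrix
$G\in\F_2^{m\times K}$ of rank $m$. We write $\mathcal C=\{uG:u\in\F_2^m\}$ for
the code that it generates and $|c|$ for the weight of a codeword.

A \emph{key} $\kappa$ assigns to each lane $r$ a tape $s_r$ and an offset
$0\le o_r<D$, with all the $s_r$ distinct. It produces a \emph{block}
$B(\kappa)=(z_0,\dots,z_{n-1})$ of $mn$ bits, where
\begin{equation}
\label{eq:block}
z_j=G\,\bigl(X_{s_1}(o_1+j),\dots,X_{s_K}(o_K+j)\bigr)^{\mathsf T}\in\F_2^m\,.
\end{equation}
We compute $w$ consecutive values of $j$ at once. Each lane fetches one
unaligned word, and the network is applied to these $K$ words, giving $m$ output
words. If the network has $O(K)$ gates and $m$ is proportional to $K$, each
output word costs $O(1)$ operations.

A key is made from
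\begin{equation}
\ell=Q\lceil\log_2P\rceil+K\log_2D
\end{equation}
bits. The offsets are read directly. The remaining bits give $Q$ integers, and
the tapes are the first $K$ distinct ones that are less than $P$. If there are
too few, a fixed key is used. This takes $O(Q+K)$ operations. For fair bits, the
key is uniform conditional on success, by symmetry among the tapes. The
probability of failure is at most
\begin{equation}
\label{eq:delta}
\delta=\Pr\Bigl[\operatorname{Bin}\bigl(Q,(P-K)/2^{\lceil\log_2P\rceil}\bigr)<K\Bigr].
\end{equation}

The complete generator is a cascade of $\Lambda$ units with independent tables.
Unit 1 feeds the simulation. Each block of unit $i+1$ supplies the bits for
$g=\lfloor mn/\ell\rfloor\ge2$ keys of unit $i$, and its leftover bits are
discarded. If the simulation reads $E$ blocks, unit $i$ produces $E_i$ of them,
where
\begin{equation}
\label{eq:E}
E_i=\lceil E/g^{i-1}\rceil\,,\qquad
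\bar E=\sum_{i=1}^\Lambda E_i\le\frac{g}{g-1}E+\Lambda\,.
\end{equation}
The $E_\Lambda\ell$ fair bits that make the keys of the last unit are the
\emph{seed}.

\section{Error analysis and results}
\label{sec:results}

Our main result concerns the simulation of Sect.~\ref{sec:mc} driven by this
generator. In both theorems, the implied constants and the meaning of ``large''
depend only on $A$ and $\gamma$.

\begin{theorem}
\label{thm:main}
Fix $A>0$ and $\gamma>0$. Let $L$ be large, $1\le t\le N^A$ and
$2\log_2N\le w\le\sqrt N$. For every sample, initial configuration and
temperature, $t$ sweeps can be simulated in $O(Nt/w)$ word operations, using
$\lfloor A\rfloor+2$ tables of at most $(\ln2+\gamma)N$ bits each and a seed of
$O(\log^2N)$ bits, with the following guarantees.
\begin{enumerate}
\item[(i)] With probability at least $1-2^{-\sqrt N}$ over the tables, every
correlation function of order at most $\sqrt N$, averaged over the seed alone,
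is within $N^{-A}$ of its HB value.
\item[(ii)] Averaged over the tables and the seed, the law of the last
sublattice updated is within total variation distance $N^{-A}$ of its HB law.
\end{enumerate}
\end{theorem}

The order $N$ of the number of random bits is optimal for (ii) at any fixed
temperature. Indeed, given the other sublattice, each configuration of the last
one has HB probability at most $(1+e^{-12\beta})^{-N/2}$. A method that uses $s$
random bits produces at most $2^s$ configurations. Its total variation error is
therefore at least $1-2^s(1+e^{-12\beta})^{-N/2}$.

Theorem~\ref{thm:main} follows from a statement that does not mention spins.

\begin{theorem}
\label{thm:gen}
Fix $A\ge1$ and $\gamma>0$. Let $S$ be large, $S\le R\le S^A$ and
$2\log_2S\le w\le S^{0.9}$. There is a generator that delivers $R$ bits in
$O(R/w)$ word operations, from $\lfloor A\rfloor+1$ tables of at most
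$(2\ln2+\gamma)S$ bits each and a seed of $O(\log^2S)$ bits, with the following
property. Let $\mathcal F$ be any family of at most $2^{S^{0.9}}$ programs with
$S$ bits of state that read at most $R$ bits. With probability at least
$1-2^{-S^{0.9}}$ over the tables, the mean output of every program in
$\mathcal F$, averaged over the seed, is within $S^{-A}$ of its mean output for
fair bits.
\end{theorem}

We first analyze one block, then a whole run, and finally choose the parameters.

\subsection{One block}

Write $x_{s,i}=(-1)^{X_s(i)}$, and let $\|\cdot\|_p$ be the $L^p$ norm over the
table. A \emph{$k$-placement} is a set $\tau$ of $k$ entries $(s,i)$ lying on
distinct tapes. We put $x_\tau=\prod_{v\in\tau}x_v$.

Bonami's inequality bounds the moments of a polynomial $\sum_\tau f_\tau x_\tau$
with constant coefficients. In our problem the coefficients depend on the table,
because the program has seen the earlier part of the block. The next lemma shows
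that this costs nothing.

\begin{lemma}
\label{lem:moment}
Let $\mathcal T$ be a set of $k$-placements. For each $\tau\in\mathcal T$, let
$f_\tau$ be a function of the table with $|f_\tau|\le1$. Suppose that $f_\tau$
depends only on entries $(s,i')$ such that $(s,i)\in\tau$ for some $i>i'$. Then,
for every real $p\ge2$,
\begin{equation}
\Bigl\|\sum_{\tau\in\mathcal T}f_\tau x_\tau\Bigr\|_p^2\le(p-1)^k\,|\mathcal T|\,.
\end{equation}
\end{lemma}

\begin{proof}
Bonami's two-point inequality \cite[Sect.~9.3]{odonnell} states that
$(\E|y+xy'|^p)^{2/p}\le y^2+(p-1)y'^2$ for real $y,y'$, a fair sign $x$ and
$p\ge2$. If $x$ is independent of the random pair $(Y,Y')$, this and the triangle
inequality in $L^{p/2}$ give
\begin{equation}
\label{eq:two}
\|Y+xY'\|_p^2\le\bigl\|Y^2+(p-1)Y'^2\bigr\|_{p/2}\le\|Y\|_p^2+(p-1)\|Y'\|_p^2\,.
\end{equation}

We use induction on $k$, the case $k=0$ being trivial. Order the entries
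lexicographically, first by tape and then by position. Let $\mathcal T_v$ consist
of the placements in $\mathcal T$ whose largest entry is $v$. Our sum equals
$\sum_vx_vY_v$, where
\[
Y_v=\sum_{\tau\in\mathcal T_v}f_\tau\,x_{\tau\setminus\{v\}}\,.
\]
By hypothesis, $Y_v$ depends only on entries that precede $v$. Adding the terms
in order and applying Eq.~\eqref{eq:two} each time, we find
\[
\Bigl\|\sum_vx_vY_v\Bigr\|_p^2\le(p-1)\sum_v\|Y_v\|_p^2\,.
\]
Now fix the contents of the tape that contains $v$. Then $Y_v$ is a sum of the
kind in the lemma, over $|\mathcal T_v|$ distinct $(k-1)$-placements on the
other tapes. The induction hypothesis applies for every value of the fixed tape,
so $\|Y_v\|_p^2\le(p-1)^{k-1}|\mathcal T_v|$. Summing over $v$ completes the
proof.
\end{proof}

For a parameter $\Delta\ge K/\ln2$, define
\begin{equation}
\label{eq:eps0}
\theta=\frac{2\Delta\ln2}{(P-K)D}\,,\qquad
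\varepsilon_0=n\,K^{1/4}\sum_{c\in\mathcal C\setminus\{0\}}\theta^{|c|/2}\,.
\end{equation}

\begin{lemma}
\label{lem:block}
Let $\varphi$ be any function from blocks to $[0,1]$, chosen independently of
the table. With probability at least $1-n2^{m-\Delta}$ over the table,
\begin{equation}
\bigl|\E_\kappa\varphi(B(\kappa))-\E\varphi(U)\bigr|\le\varepsilon_0\,,
\end{equation}
where $\kappa$ is a uniform key and $U$ is a block of fair bits.
\end{lemma}

\begin{proof}
Let $\varphi_j(z_0,\dots,z_j)$ be the average of $\varphi$ over uniform values of
$z_{j+1},\dots,z_{n-1}$. Thus $\varphi_{n-1}=\varphi$ and
$\varphi_{-1}=\E\varphi(U)$. The Fourier expansion of $\varphi_j$ in its last
argument reads
\[
\varphi_j-\varphi_{j-1}=\sum_{u\in\F_2^m\setminus\{0\}}
\psi_{j,u}(z_0,\dots,z_{j-1})\,(-1)^{u\cdot z_j}\,.
\]
Here $|\psi_{j,u}|\le1/2$, because $|\varphi_j-1/2|\le1/2$. By
Eq.~\eqref{eq:block}, the error to be bounded is $\sum_j\sum_{u\ne0}Z_{j,u}$,
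with
\begin{equation}
Z_{j,u}=\E_\kappa\Bigl[\psi_{j,u}(z_0,\dots,z_{j-1})
\prod_{r\in\Gamma}x_{s_r,o_r+j}\Bigr]\,,
\end{equation}
where $\Gamma$ is the support of the nonzero codeword $uG$.

Fix $j$ and $u$, and put $k=|\Gamma|$. By the triangle inequality, it suffices to
bound $\|Z_{j,u}\|_p$ with the tapes and offsets of the $K-k$ lanes outside
$\Gamma$ held fixed. We also condition on the contents of those tapes. The set
$\tau=\{(s_r,o_r+j):r\in\Gamma\}$ is then uniform in a set $\mathcal T$ of
$k$-placements on the other tapes, with
\begin{equation}
\label{eq:T}
|\mathcal T|=\binom{P-K+k}{k}D^k\ge\frac{[(P-K)D]^k}{k!}\,.
\end{equation}
Let $f_\tau$ be the average of $2\psi_{j,u}$ over the $k!$ assignments of the
lanes in $\Gamma$ to the entries of $\tau$. Apart from the fixed tapes,
$z_0,\dots,z_{j-1}$ involve only entries that precede an entry of $\tau$ on the
same tape. So Lemma~\ref{lem:moment} applies to the conditional average
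$\sum_\tau f_\tau x_\tau/(2|\mathcal T|)$, and
\begin{equation}
\label{eq:Zp}
\|Z_{j,u}\|_p\le\tfrac12\,p^{k/2}\,|\mathcal T|^{-1/2}\,.
\end{equation}

Choose $p=2\Delta\ln2/k$, which is at least 2. Using Eq.~\eqref{eq:T} and
$k!\le e\sqrt k\,(k/e)^k$, we obtain
\[
\|Z_{j,u}\|_p\le\tfrac12\,(e\sqrt k)^{1/2}\,(\theta/e)^{k/2}
\le K^{1/4}(\theta/e)^{k/2}\,.
\]
Markov's inequality for the $p$th moment now gives
\[
\Pr\bigl(|Z_{j,u}|>K^{1/4}\theta^{k/2}\bigr)\le e^{-kp/2}=2^{-\Delta}\,.
\]
There are fewer than $n2^m$ pairs $(j,u)$. If none of these events occurs, then
$\sum_{j,u}|Z_{j,u}|\le\varepsilon_0$.
\end{proof}

\subsection{A whole run}

The failure probability in Lemma~\ref{lem:block} is small enough for a union
bound over all the states of a program. The error $\varepsilon_0$ does not suffer
from this union bound.

\begin{lemma}
\label{lem:run}
Let $\mathcal F$ be a family of programs with $S$ bits of state, each reading at
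most $E$ blocks. With probability at least
\begin{equation}
\label{eq:fail}
1-|\mathcal F|\,\bar E\,n\,2^{m+S-\Delta}
\end{equation}
over the tables of the cascade, the mean output of every program in $\mathcal F$,
averaged over the seed, is within $\bar E(\varepsilon_0+\delta)$ of its mean
output for fair bits.
\end{lemma}

\begin{proof}
Consider one program. Its state after block $e$ is $y_e=F_e(y_{e-1},B_e)$. Let
$V_e(y)$ be its mean output when $y_e=y$ and all later blocks are fair. Define
\[
\varphi_{e,y}(B)=V_e\bigl(F_e(y,B)\bigr)\,,\qquad\text{so that}\qquad
\E\varphi_{e,y}(U)=V_{e-1}(y)\,.
\]
These $E2^S$ functions do not depend on the first table. By
Lemma~\ref{lem:block}, that table satisfies the bound $\varepsilon_0$ for all of
them, except with probability $En2^{m+S-\Delta}$.

Fix such a table, and make its keys from fair bits. Key $e$ is independent of
$y_{e-1}$ and is within total variation distance $\delta$ of uniform. Hence
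\[
|\E V_e(y_e)-\E V_{e-1}(y_{e-1})|\le\varepsilon_0+\delta\,.
\]
Summing over $e$, the mean output changes by at most $E(\varepsilon_0+\delta)$.

Now regard the first table as fixed data. The program and unit 1 together form
a new program, which reads $E_2$ blocks and makes $g$ keys from each. Between
these blocks its state is still some $y_e\in\{0,1\}^S$, and the argument above
used only the states between blocks. The new program is independent of the
second table, so the same argument applies with $E_2$ in place of $E$. We
continue up to unit $\Lambda$, whose keys come from the seed. Adding the errors
and the failure probabilities over the units, and the failure probabilities over
$\mathcal F$, proves the lemma.
\end{proof}

\subsection{Choice of parameters}

We use Spielman's codes \cite{spielman}. These are explicit binary linear codes
of length $K$, dimension $K/4$ and minimum distance at least $\alpha K$, for an
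absolute constant $0<\alpha<1$. They exist for a geometric sequence of lengths,
and the encoding $u\mapsto uG$ takes $O(K)$ XOR gates. Reversing the wires of
this circuit gives one with $O(K)$ gates for the transposed map
\cite[Ch.~13]{bcs}, which is what Eq.~\eqref{eq:block} requires. Deleting rows of
$G$ neither lowers the distance nor raises the cost.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Take a constant $0<\eta\le1/3$ and put $\rho=(\alpha/4)\log_2(1+\eta)$. Let
$K=\Theta(\log S)$, with a constant to be chosen, and keep
$m=\lfloor\rho K\rfloor$ rows of $G$. Set $\Delta=S+3S^{0.9}$, and let $D$ be the
largest power of two not exceeding $\eta\Delta/K$. Finally, put
\[
P=K+\Bigl\lceil\frac{2(1+\eta)\Delta\ln2}{D}\Bigr\rceil,\qquad
n=w\Bigl\lfloor\frac{\eta D}{w}\Bigr\rfloor,\qquad Q=4K,\qquad
\Lambda=\lfloor A\rfloor+1\,.
\]
Then $4K\le P=O(K)$ and $\theta\le1/(1+\eta)$.

A table has
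\[
P(D+n)\le(1+\eta)\bigl[2\eta+2(1+\eta)\ln2\bigr]\Delta
\]
bits. This is at most $(2\ln2+\gamma)S$ if $\eta$ is small and $S$ is large. We
also have $mn=\Theta(S)$ and $\ell=\Theta(\log^2S)$, so $E=O(S^{A-1})$ and
$g=\Theta(S/\log^2S)$. Since $\Lambda-1>A-1$, it follows that $E_\Lambda=1$, and
the seed has $\ell$ bits. A block costs $O(Kn/w)=O(mn/w)$ operations, including
its key. By Eq.~\eqref{eq:E}, the total cost is $O(R/w)$.

The sum in Eq.~\eqref{eq:eps0} is at most
$2^m(1+\eta)^{-\alpha K/2}\le2^{-\rho K}$. In Eq.~\eqref{eq:delta} the success
probability is at least $3/8$, so Hoeffding's inequality gives
$\delta\le e^{-K/8}$. A large enough constant in $K=\Theta(\log S)$ thus ensures
that $\bar E(\varepsilon_0+\delta)\le S^{-A}$. The factor $\bar En2^m$ is
polynomial in $S$, so the failure probability in Eq.~\eqref{eq:fail} is at most
$2^{-S^{0.9}}$. Lemma~\ref{lem:run} concludes the proof.
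\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the simulation of Sect.~\ref{sec:mc} with $b=9$ and
$h=\lceil(2A+3)\log_2N\rceil$. Then $\varepsilon_\mathrm{HB}=o(N^{-A})$. Since
$h=O(L^2/w)$, the updates cost $O(Nt/w)$ operations. The simulation reads
$R=9Nt$ bits and, by Eq.~\eqref{eq:S}, has $S=(1/2+o(1))N$ bits of state. Apply
Theorem~\ref{thm:gen} with an exponent $A'$ such that
$A+1<A'<\lfloor A\rfloor+2$. This gives the stated tables, seed and cost.

For (i), let $\mathcal F$ consist of the programs that compute a product of at
most $\sqrt N$ spins. There are $2^{O(\sqrt N\log N)}$ of them. Each correlation
function has error at most $2(S^{-A'}+\varepsilon_\mathrm{HB})\le N^{-A}$.

For (ii), let $\mathcal F$ contain just the indicator of one event, and average
over the tables. The probability of the event changes by at most
$S^{-A'}+2^{-S^{0.9}}+\varepsilon_\mathrm{HB}\le N^{-A}$. This bound is the same
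for all events.
\end{proof}

\section{Performance}
\label{sec:perf}

Lemma~\ref{lem:run} is not asymptotic, so we can evaluate it for a realistic run.
We take $L=160$, $t=10^{12}$ and $T\le1.16$, which covers the spin-glass phase
and the critical point. We set $b=4$ and $h=128$. Table~\ref{tab:par} lists the
parameters.

For $G$ we use the second-order Reed--Muller code of length 256. Its 37 rows are
the monomials of degree at most two in eight binary variables, and its minimum
distance is 64. To apply it, split the input into two halves according to the
last variable. Monomials without that variable act on the XOR of the halves, and
the others act on one half with their degree lowered by one. For degree $r$ in
$\mu$ variables, the number of XORs therefore obeys
\[
C_r(\mu)=2^{\mu-1}+C_r(\mu-1)+C_{r-1}(\mu-1)\,,\qquad C_r(0)=C_{-1}(\mu)=0\,.
\]
This gives $C_2(\mu)=3(2^\mu-1)-\mu-\mu(\mu+1)/2$, and $C_2(8)=721$.

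\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
State and moment parameter & $S=2\,124\,801$, \ $\Delta=2.14\times10^6$\\
Code & $K=256$, \ $m=37$, \ distance 64\\
Table & $P=1024$, \ $D=2^{16}$, \ $n=2^{14}$ \ (10 MiB)\\
Key & $Q=512$, \ $\ell=9216$\\
Cascade & $g=65$, \ $\Lambda=8$\\
Blocks & $E<2.71\times10^{13}$, \ $\bar E<2.76\times10^{13}$\\
Seed & $E_8=6$ keys, or $55\,296$ bits\\
\hline
\end{tabular}
\caption{Parameters for $10^{12}$ sweeps of a $160^3$ lattice.}
\label{tab:par}
\end{table}

With these values $\theta<0.059$, and we find
\[
\varepsilon_0\le2^{14}\cdot4\cdot2^{37}\cdot0.059^{32}<4.2\times10^{-24},\qquad
\delta\le e^{-64},\qquad \varepsilon_\mathrm{HB}<10^{-19}.
\]
It follows that
\begin{equation}
\bar E(\varepsilon_0+\delta)+\varepsilon_\mathrm{HB}<1.2\times10^{-10}\,.
\end{equation}
There are at most $2^{6200}$ products of up to 100 spins, and
$\bar En2^m<2^{96}$. The failure probability in Eq.~\eqref{eq:fail} is then below
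$2^{-8900}$. Outside this event, \emph{every correlation function of order up to
100, at all times up to $10^{12}$, is correct within $3\times10^{-10}$}. The same
parameters and bounds cover the $L=80$ runs of Ref.~\cite{janus}.

A further union bound shows that one set of tables serves all the samples,
temperatures and initial configurations of a campaign, provided that these are
chosen independently of the tables. For fixed tables, replicas with independent
seeds are exactly independent. Averages over several replicas thus factorize,
and their errors at most add. This covers $C_4$, as well as the variances of the
usual estimators.

The cost per spin update, summed over all eight units, is fewer than 80 one-bit
XORs and 29 table bits read. The Parisi--Rapuano generator reads three 32-bit
registers and performs a 32-bit addition and a 32-bit XOR per update. The two
costs are thus of the same order. These counts leave out addressing, word
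alignment and key handling, and they are not a prediction of speed. Codes that
sample only rare events \cite{fmm}, or that change the dynamics \cite{micsa},
spend less than either. Table~\ref{tab:cmp} summarizes the comparison.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|l|l|}
\hline
Method & Random input & Main step & Error bound\\
\hline
Janus \cite{janus} & fixed-size seed & add and XOR per spin & none\\
Microcanonical \cite{micsa} & $O(N\log t)$ numbers & modified dynamics & none\\
Nisan \cite{nisan} & $O(N\log t)$ bits & hashing $\Theta(N)$ bits & proven\\
Nisan--Zuckerman \cite{nz} & $O(N)$ bits & extraction from $\Theta(N)$ bits & proven\\
HashPRG \cite{hashprg} & $O(kNt^{1/k})$ bits & $k$ hashes of $\Theta(N)$ bits & proven\\
This work & $O(N)$ bits & $O(1)$ operations per word & proven\\
\hline
\end{tabular}
\caption{Ways of driving $t$ sweeps of $N$ spins, for $t$ polynomial in $N$.}
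\label{tab:cmp}
\end{table}

Memory was the main limitation of Janus, so it deserves a comment. In the
example, the first table takes about 20 bits per site, shared by all replicas.
The second is read 65 times less often, and so on. Asymptotically the situation
is better. In Theorem~\ref{thm:main}, the higher units supply only $O(\log^2N)$
bits per sweep on average, so their tables can reside in a host. A gauge
transformation sets all but $L^2$ of the couplings along one axis to $+1$, which
leaves $2N+L^2$ coupling bits. The spins take $N/2+O(L^2)$ bits. With the first
table, and for small $\gamma$, the fast memory is below $3.2N$ bits for large
$L$. Storing one replica and its couplings in the usual way takes $4N$.

On an FPGA one may prefer to wire each lane to its own tape, so that $P=K$ and
the key consists only of offsets. The proof of Lemma~\ref{lem:block} still
applies, now with $|\mathcal T|=D^k$ in Eq.~\eqref{eq:Zp}. The lemma then holds
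with $\theta=2e\Delta\ln2/(dD)$, where $d$ is the minimum distance of the code.
For $d$ proportional to $K$ the table remains of size $O(S)$, with a larger
constant.

\section{Conclusions}
\label{sec:concl}

We have shown that simulations of the length pioneered by Janus need not rely on
an unproven random number generator. Given a linear number of fair bits, drawn
once, the off-equilibrium Heat-Bath dynamics can be reproduced with a rigorous
and negligible error, at a constant number of operations per word of spins.

The analysis of the generator uses only the size of the state. It therefore
applies also to Metropolis dynamics, Potts glasses and prescribed temperature
cycles. It applies to parallel tempering too, with $S$ counting all the copies of
the system.

Two questions remain open. The number of tables grows as $\log t/\log N$, and we
do not know whether a single table can safely generate its own keys. There is
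also a gap between the 20 bits per site of our example and the asymptotic value
$\ln2$, which better short codes could narrow. An implementation will be needed
to find out how the certified generator compares with the usual ones in
wall-clock time.

\end{document}
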